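\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ext}[1]{{\wedge}^{#1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Schroeder's Equation on the Ball]{Schroeder's Equation for Arbitrary Self-Maps of the Ball Fixing the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an analytic self-map of the unit ball of $\Cn$ with $\phi(0)=0$. Cowen and MacCluer, and later Bridges, studied when $F\circ\phi=\phi'(0)F$ has an analytic solution on the ball with full rank near $0$. They assumed that $\phi'(0)$ is invertible and that $\phi$ is unitary on no slice. We give necessary and sufficient conditions with neither assumption, and with no restriction on resonances, Jordan blocks or small divisors. One condition bounds an explicit sequence of Gram determinants, and the other concerns the images of the first $n$ iterates. For Diophantine eigenvalues, the first may be replaced by formal solvability together with a bound on Lyapunov exponents. We also describe when formal solvability alone suffices, and we correct the criterion stated by Bridges in 2011.
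\end{abstract}

\maketitle

\section{Introduction}

If $\phi$ is an analytic self-map of the disk with $\phi(0)=0$ and $0<|\phi'(0)|<1$, a theorem of Koenigs \cite{Koen} provides an analytic $f$ on the disk with $f\circ\phi=\phi'(0)f$ and $f'(0)=1$. Cowen and MacCluer \cite{CM03} posed the corresponding problem on the unit ball $\Bn$. Given an analytic $\phi:\Bn\to\Bn$ with $\phi(0)=0$, one looks for an analytic $F:\Bn\to\Cn$ such that
\begin{equation}\label{schroeder}
F\circ\phi=AF,\qquad A=\phi'(0),
\end{equation}
and $F'(0)$ is invertible. Such an $F$ is a \emph{full rank solution}. A formal power series with zero constant term and invertible linear part which satisfies \eqref{schroeder} is a \emph{formal full rank solution}.

The problem has been studied under two hypotheses: $A$ is invertible, and $\phi$ is not unitary on any slice. Together they say that every eigenvalue of $A$ satisfies $0<|\lambda|<1$. In that setting Cowen and MacCluer treated diagonalizable $A$ (see also Bisi and Gentili \cite{BiGe}), and Enoch \cite{Enoch} studied formal solutions. Bridges \cite{Bri} allowed Jordan blocks, showed that formal solutions converge on the ball, and stated a criterion in terms of a finite corner of the matrix of the composition operator $C_\phi$. For eigenvalues of modulus one, theorems of Siegel--Brjuno type give solutions near $0$; see Raissy \cite{Rai} for the resonant case. They do not decide whether there is a solution on the whole ball.

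Our main theorem (Theorem \ref{main}) characterizes the existence of a full rank solution for \emph{every} self-map fixing $0$. Write $\phi_k$ for the $k$th iterate. The eigenvalue $0$ is accounted for by the following range condition, which is automatic for invertible $A$.
\begin{itemize}
\item[(R)] For $1\le k\le n$, the set $\phi_k(\Bn)$ lies in an analytic subset of $\Bn$ which, near $0$, is a manifold of dimension $\rank A^k$.
\end{itemize}
The eigenvalues of modulus one produce a ball $\Sigma$ on which $\phi$ is unitary, and the finite corner of $C_\phi$ becomes a matrix function on $\Sigma$. We prove that a full rank solution exists if and only if (R) holds and certain Gram determinants formed from this matrix function grow no faster than those of the linear map $A$.

Under a Diophantine condition, which allows resonances and holds for almost every choice of the unimodular eigenvalues, the criterion takes a simpler form (Theorem \ref{revisited}). List the eigenvalues of $A$, with multiplicity, so that $|\lambda_1|\ge\dots\ge|\lambda_n|$. Then a full rank solution exists if and only if a formal one exists, (R) holds, and
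\begin{itemize}
\item[(L)] $\displaystyle\limsup_{k\to\infty}\|\ext j\phi_k'(z)\|^{1/k}\le|\lambda_1\cdots\lambda_j|$ for all $z\in\Sigma$ and $1\le j\le n$.
\end{itemize}
Here $\|\ext jB\|$ is the product of the $j$ largest singular values of $B$, so (L) compares the Lyapunov exponents along $\Sigma$ with those at $0$. None of the three conditions can be omitted. Some arithmetic hypothesis is needed for this second form, and we do not determine the weakest one.

Several ideas come from earlier work. The passage from a finite jet to a solution extends the method of \cite{Koen,CM03,Bri}, and our averaging argument is of the kind used by Gottschalk and Hedlund \cite{GH}. The scalar equation $m(z)f(\omega z)=\lambda f(z)$ on the disk was analyzed by Arendt, Bernard, C\'elari\`es and Chalendar \cite[\S3]{ABCC}, and the two obstructions found there reappear in Section \ref{formal}. In Section \ref{lyap} we use almost invariant subharmonic functions as Goldstein and Schlag do \cite{GS}, with a determinant inequality in place of their avalanche principle. For cocycles over a circle rotation, the links between complexified Lyapunov exponents, almost reducibility and domination are due to Avila \cite{Avi} and to Avila, Jitomirskaya and Sadel \cite{AJS}.

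\subsection{Outline}
Sections \ref{reductions} and \ref{notation} introduce $\Sigma$ and the matrices attached to it. Section \ref{slice} reduces Schroeder's equation to a linear system on $\Sigma$. Section \ref{criteria} proves the main theorem, specializes it to maps with no unitary slice, and shows by example that the criterion of \cite{Bri} has to be amended. Section \ref{lyap} proves the Lyapunov form of the criterion. Section \ref{formal} asks when formal solvability is enough, and contains the remaining examples.

\section{Preliminary Reductions}\label{reductions}

From now on $\phi$ is any analytic self-map of $\Bn$ fixing $0$. If $F$ is a full rank solution, then $A$ fixes $F(0)$ and commutes with $F'(0)$. We therefore always normalize solutions, formal or not, by $F(0)=0$ and $F'(0)=I$.

Schwarz's lemma gives $|\phi(z)|\le|z|$ and $\|A\|\le1$. Decompose
\[
\Cn=E_u\oplus E_s\oplus E_0,\qquad A=U\oplus S\oplus N,
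\]
according as $|\lambda|=1$, $0<|\lambda|<1$ or $\lambda=0$, and let $\pi_u,\pi_s,\pi_0$ be the spectral projections. Since $A$ is a contraction, $U$ is unitary and $E_u^\perp=E_s\oplus E_0$. Put $p=\dim E_u$ and choose orthonormal coordinates on $E_u$ in which $U$ is diagonal, with entries $\omega=(\omega_1,\dots,\omega_p)$. Set
\[
V=U^{-1},\qquad \Sigma=\Bn\cap E_u,\qquad \Sigma_r=\{z\in E_u:|z|\le r\}\quad(0<r<1).
\]
The following description of the iterates is classical.

\begin{lemma}\label{retraction}
We have $\phi=U$ on $\Sigma$. There is an analytic retraction $\rho$ of $\Bn$ onto $\Sigma$ such that $\rho'(0)=\pi_u$, $\rho\circ\phi=U\rho$, and $\phi_k-\rho\circ\phi_k\to0$ locally uniformly.
\end{lemma}

\begin{proof}
For a unit vector $v\in E_u$, Schwarz's lemma gives $\langle\phi(tv),Uv\rangle=t$, and hence $\phi(tv)=tUv$. Because $\phi$ has a fixed point, a subsequence of its iterates converges to a retraction $\rho$ onto a closed connected submanifold \cite[Theorem 2.1.29]{Abate}. The idempotent $\rho'(0)$ is a limit of high powers of $A$, so it is $\pi_u$. Thus $\rho$ is the identity on $\Sigma$, and its image, having dimension $p$, is $\Sigma$. Clearly $\rho$ commutes with $\phi$. Finally, the Kobayashi distance from $\phi_k(z)$ to $\phi_k(\rho(z))$ is nonincreasing in $k$ and tends to $0$ locally uniformly along the subsequence.
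\end{proof}

We write $\av ur$ for the mean of $u$ over $\Sigma_r$ with respect to volume; if $p=0$, it is $u(0)$. Means are unchanged by unitary maps of $E_u$. Constants $C$ may depend on the maps, radii and exponents under discussion, but never on the number of iterations.

\begin{lemma}\label{psh}
Let $r<R<1$ and let $u\not\equiv-\infty$ be plurisubharmonic on $\Sigma$. The following hold with $C$ depending only on $p,r,R$.
\begin{enumerate}
\item If $u(0)\ge0$ and $u\le h$ on $\Sigma_R$, then $\av{|u|}R\le2h$.
\item $\sup_{\Sigma_r}u\le C\av{u^+}R$ and $\av{|\nabla u|}r\le C\av{|u|}R$.
\item Suppose $g$ is analytic, $g(0)=1$, and both $\log|g|$ and $u+\log|g|$ are at most $h$ on $\Sigma_R$. Then $u\le Ch$ on $\Sigma_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sub-mean inequality gives (1) and the first half of (2). The second half follows from the Riesz decomposition on an intermediate ball: the mass of $\Delta u$ there is at most $C\av{|u|}R$, and the gradient of the Newtonian kernel is locally integrable. For (3), note that $u^+\le h+\bigl|\log|g|\bigr|$, apply (1) to $\log|g|$, and use (2).
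\end{proof}

We shall use standard facts about the ball: coherent sheaves are generated by global sections (Cartan's Theorem A), every divisor is principal \cite{Hor}, and every analytic vector bundle is analytically trivial \cite{Gra}.

\section{Notation}\label{notation}

Fix an integer $K\ge1$ such that $|\lambda|^{K+1}<|\lambda'|$ for all eigenvalues $\lambda,\lambda'$ of $S$. Let $\cP$ be the space of polynomial maps $P:\Cn\to E_s$ of degree at most $K$ with $P(0)=0$. Give it the inner product of $L^2$ of the unit sphere, so that different degrees are orthogonal. Note that $\pi_s\in\cP$.

Let $[\,\cdot\,]_K$ denote the Taylor polynomial of degree $K$ in the variable $h\in\Cn$. For $z\in\Sigma$ and $k\ge0$ define operators on $\cP$ by
\[
T_k(z)P=S^{-k}\bigl[P\bigl(\phi_k(V^kz+h)-z\bigr)\bigr]_K,\qquad \Lambda P=S^{-1}P\circ A .
\]
The entries of $T_k(z)$ are polynomials in the derivatives of $\phi_k$ of order at most $K$ at $V^kz$. If $\phi$ is linear, then $T_k(z)=\Lambda^k$. In general $T_k(0)-\Lambda^k$ raises degrees. With $T=T_1$, the chain rule gives
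\begin{equation}\label{cocycle}
T_k(z)=T(V^{k-1}z)\cdots T(Vz)T(z).
\end{equation}
The Gram determinants in the main theorem are
\[
D_m(z)=\det\sum_{k=0}^mT_k(z)^*T_k(z),\qquad
\Delta_m=\det\sum_{k=0}^m(\Lambda^k)^*\Lambda^k .
\]
Both are taken to be $1$ when $E_s=0$.

A \emph{section} is an analytic map $f:\Sigma\to\cP$. We put
\[
(\cL f)(z)=T(Uz)f(Uz),\qquad\text{so that}\qquad(\cL^kf)(z)=T_k(U^kz)f(U^kz).
\]

\begin{definition}
A section $f$ is \emph{admissible} if $\cL f=f$ and the polynomial $f(0)$ has linear part $\pi_s$.
\end{definition}

Given a full rank solution $F$, define $J(z)P=[P(F(z+h)-F(z))]_K$ for $z\in\Sigma$. Then $J(0)-I$ raises degrees, so $\det J(0)=1$. The equation $F\circ\phi_k=A^kF$ gives
\begin{equation}\label{conj}
T_k(z)J(z)=J(V^kz)\Lambda^k .
\end{equation}
Since $\Lambda\pi_s=\pi_s$, the section $J\pi_s$ is admissible. If $F$ is only formal, these statements hold for formal power series in $z\in E_u$.

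\section{Solutions From Data on the Slice}\label{slice}

The retraction $\rho$ already solves the $E_u$ component of \eqref{schroeder}. We turn to the other two components.

\begin{lemma}\label{nilpotent}
If a full rank solution exists, then \textup{(R)} holds. If \textup{(R)} holds, there is an analytic $F_0:\Bn\to E_0$ with $F_0\circ\phi=NF_0$ and $F_0'(0)=\pi_0$.
\end{lemma}

\begin{proof}
For the first statement use the sets $F^{-1}(\ran A^k)$.

Now let $X_k$ be the sets in (R). The tangent space of $X_k$ at $0$ contains $\ran A^k$, and hence equals it. The linear forms vanishing on $E_u\oplus E_s$ have a basis consisting of chains $\ell,\ell A,\dots,\ell A^{k-1}$ with $\ell A^k=0$. For such a chain, some germ at $0$ vanishing on $X_k$ has differential $\ell$. By Theorem A this germ is $\sum a_ig_i$, where the $g_i$ are analytic on $\Bn$ and vanish on $X_k$. Then $g=\sum a_i(0)g_i$ satisfies $g'(0)=\ell$ and $g\circ\phi_k=0$. Define $F_0$ by $\ell A^iF_0=g\circ\phi_i$, for $0\le i<k$ and for each chain.
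\end{proof}

\begin{proposition}\label{reduction}
A full rank solution exists if and only if \textup{(R)} holds and there is an admissible section.
\end{proposition}

\begin{proof}
Necessity has been shown. Conversely, take $F_0$ from Lemma \ref{nilpotent}. If $E_s=0$, then $\rho+F_0$ is a solution. Otherwise let $f$ be admissible, write $\zeta=\rho(z)$ and $h=z-\zeta$, and put $H(z)=f(\zeta)(h)$. Then $H'(0)=\pi_s$. Fix $r<1$. Uniformly for $|z|\le r$,
\begin{equation}\label{approx}
H(\phi(z))=f(U\zeta)\bigl(\phi(\zeta+h)-U\zeta\bigr)=SH(z)+O(|h|^{K+1}),
\end{equation}
because $\cL f=f$.

To remove the error we need the rate at which orbits approach $\Sigma$. Choose $\theta>\theta_0$, both greater than the spectral radius of $S$, with $\theta^{K+1}<|\lambda|$ for every eigenvalue $\lambda$ of $S$. The map $\Psi=\rho+H+F_0$ has $\Psi'(0)=I$, and \eqref{approx} gives $\Psi'(U^k\zeta)\phi_k'(\zeta)=A^k\Psi'(\zeta)$ on $\Sigma$. Thus $M_k(\zeta)=\phi_k'(\zeta)(I-\rho'(\zeta))$ satisfies
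\[
\det\Psi'(U^k\zeta)\,M_k(\zeta)=\adj\Psi'(U^k\zeta)\,A^k\,\Psi'(\zeta)(I-\rho'(\zeta)),
\]
where $\adj$ denotes the adjugate. Since $\rho'(\zeta)$ is idempotent, the range of $\Psi'(\zeta)(I-\rho'(\zeta))$ lies in $E_s\oplus E_0$. The right side is therefore $O(\theta_0^k)$ locally uniformly, and Lemma \ref{psh}(3) gives $\|M_k\|\le C\theta_0^k$ on $\Sigma_r$.

Fix $k$ with $\|M_k\|\le\theta^k/2$ on $\Sigma_r$. From $\rho(\zeta+h)=\zeta$ we get $\rho'(\zeta)h=O(|h|^2)$, so
\[
\phi_k(z)-\rho(\phi_k(z))=\phi_k(\zeta+h)-\phi_k(\zeta)=M_k(\zeta)h+O(|h|^2).
\]
This has norm at most $\theta^k|h|$ once $|h|$ is small. The ball $|z|\le r$ is invariant, so Lemma \ref{retraction} now yields $|\phi_j-\rho\circ\phi_j|\le C\theta^j$ on it for all $j$. By \eqref{approx}, consecutive terms of the sequence $S^{-j}H\circ\phi_j$ differ there by $O(\|S^{-j}\|\theta^{(K+1)j})$, which is summable. The limit $F_s$ is analytic on $\Bn$, with $F_s\circ\phi=SF_s$ and $F_s'(0)=\pi_s$. Hence $\rho+F_s+F_0$ is a full rank solution.
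\end{proof}

\section{Criteria for a Full Rank Solution}\label{criteria}

One piece of linear algebra turns a bound on determinants into a bound on vectors, without losing analytic dependence on parameters.

\begin{lemma}\label{adjugate}
Let $X,Y$ be matrices of the same size with linearly independent columns, and let $B=(Y^*Y)^{-1}Y^*X$. For every vector $y$,
\[
|X(\adj B)y|^2\le\frac{\det X^*X}{\det Y^*Y}\,|Yy|^2 .
\]
\end{lemma}

\begin{proof}
Write $X=Q_1R_1$ and $Y=Q_2R_2$, with $Q_i$ isometric and $R_i$ square and invertible. Then $B=R_2^{-1}Q_2^*Q_1R_1$, so
\[
X\adj B=\frac{\det R_1}{\det R_2}\,Q_1\adj(Q_2^*Q_1)R_2 .
\]
The adjugate of a contraction is a contraction, and $|R_2y|=|Yy|$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Let $\phi$ be any analytic self-map of $\Bn$ with $\phi(0)=0$. Schroeder's equation has a full rank solution if and only if \textup{(R)} holds and
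\begin{equation}\tag{G}
\sup_{m\ge1}\ \sup_{z\in\Sigma_r}\frac{D_m(z)}{\Delta_m}<\infty\qquad\text{for every }r<1 .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} we may assume $E_s\neq0$. Suppose a full rank solution exists. Then (R) holds. On each $\Sigma_R$ the function $J$ is bounded, so \eqref{conj} gives
\[
J(z)^*\Bigl(\sum_{k=0}^mT_k(z)^*T_k(z)\Bigr)J(z)\le C\sum_{k=0}^m(\Lambda^k)^*\Lambda^k .
\]
Hence $|\det J|^2D_m\le C\Delta_m$ on $\Sigma_R$. By the Cauchy--Binet formula $D_m$ is a sum of squared moduli of analytic functions, so $\log D_m$ is plurisubharmonic. Lemma \ref{psh}(3) gives (G).

Conversely, assume (G). It suffices to find an admissible section. Define $X(z),Y:\cP\to\cP^{m+1}$ by
\[
X(z)P=(T_k(z)P)_{k=0}^m,\qquad YP=(\Lambda^kP)_{k=0}^m,
\]
and put $B(z)=(Y^*Y)^{-1}Y^*X(z)$. Then $g_m(z)=(\adj B(z))\pi_s$ is analytic in $z$. Since $|Y\pi_s|^2=(m+1)|\pi_s|^2$, Lemma \ref{adjugate} and (G) give $\sum_{k=0}^m|T_kg_m|^2\le Cm$ on $\Sigma_r$. Taking means and rotating each term, we obtain
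\begin{equation}\label{l2}
\sum_{k=0}^m\av{|\cL^kg_m|^2}r\le Cm .
\end{equation}
Both $\Lambda$ and $\Lambda^*$ preserve degrees, so $B(0)-I$ raises degrees, and so does $\adj B(0)-I$. It follows that each $(\cL^kg_m)(0)$ has linear part $\pi_s$.

Let $f_m=\frac1m\sum_{k=0}^{m-1}\cL^kg_m$. By \eqref{l2}, the $f_m$ are bounded in $L^2(\Sigma_r)$ for every $r$, and $\cL f_m-f_m=(\cL^mg_m-g_m)/m$ has norm $O(m^{-1/2})$ there. By Montel's theorem a subsequence converges locally uniformly, and its limit is admissible.
\end{proof}

When $\phi$ is unitary on no slice, $\Sigma=\{0\}$ and (G) can be replaced by a finite computation. Let $C_K$ be the operator $g\mapsto[g\circ\phi]_K$ on scalar polynomials of degree at most $K$ vanishing at $0$. Let $Q$ take the linear part, and write $A^t$ for the map $\ell\mapsto\ell A$ on linear forms.

\begin{corollary}\label{finite}
Suppose $\phi$ is not unitary on any slice. A full rank solution exists if and only if \textup{(R)} holds and
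\begin{equation}\label{kernels}
Q\ker(C_K-\lambda I)^j=\ker(A^t-\lambda I)^j
\end{equation}
for every nonzero eigenvalue $\lambda$ of $A$ and every $1\le j\le n$.
\end{corollary}

\begin{proof}
The inclusion $\subseteq$ always holds. If $F$ is a solution and $\ell$ belongs to the right side, then $[\ell F]_K$ lies in $\ker(C_K-\lambda I)^j$ and has linear part $\ell$.

Conversely, take a Jordan basis for $A^t$ on the forms vanishing on $E_0$. Lift the generator of each $\lambda$-chain of length $j$ to $\ker(C_K-\lambda I)^j$, and lift the rest of the chain by applying powers of $C_K-\lambda I$. These lifts are the coordinates of a $P\in\cP$ with linear part $\pi_s$ and $[P\circ\phi]_K=SP$. Now apply Proposition \ref{reduction}.
\end{proof}

Theorem 6.3 of the 2011 arXiv version of \cite{Bri} requires \eqref{kernels} only for $j=1$. The higher powers cannot be left out.

\begin{example}\label{jordan}
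With $\epsilon=1/8$, let
\[
\phi(z)=\Bigl(\frac{z_1}2+\epsilon z_2,\ \frac{z_2}2,\ \frac{z_3}4+\epsilon z_4,\ \frac{z_4}4+\epsilon z_1z_2\Bigr).
\]
Then $|\phi(z)|\le\frac34|z|$ on $\mathbb B^4$, $A$ is invertible, and we may take $K=2$. The generalized $\frac14$-eigenspace of $C_2$ is spanned by $z_3,z_4,z_1^2,z_1z_2,z_2^2$. On it $W=C_2-\frac14I$ acts by
\begin{gather*}
z_3\mapsto\epsilon z_4,\qquad z_4\mapsto\epsilon z_1z_2,\\
z_1^2\mapsto\epsilon z_1z_2+\epsilon^2z_2^2,\qquad z_1z_2\mapsto\tfrac\epsilon2z_2^2,\qquad z_2^2\mapsto0 .
\end{gather*}
The eigenspaces of $A^t$ are spanned by $z_2$ and $z_4$. These are the linear parts of the eigenfunctions $z_2$ and $z_4-z_1^2+2\epsilon z_1z_2$, so \eqref{kernels} holds for $j=1$. However, for every quadratic form $q$ in $z_1,z_2$ we have $W^2(z_3+q)\in\epsilon^2z_1z_2+\mathbb Cz_2^2$. Thus \eqref{kernels} fails for $j=2$, and there is not even a formal full rank solution.
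\end{example}

\section{Lyapunov Exponents and Resonance}\label{lyap}

\begin{definition}
The matrix $A$ is \emph{Diophantine} if, for each $w$ in the multiplicative group generated by its nonzero eigenvalues, there are $c,\tau>0$ such that
\[
|\omega^\beta-w|\ge c(1+|\beta|)^{-\tau}\qquad\text{whenever }\beta\in\mathbb Z^p\text{ and }\omega^\beta\ne w .
\]
\end{definition}

This is automatic if $p=0$ or $U$ has finite order. By the Borel--Cantelli lemma it holds for almost every $\omega$, whatever the other eigenvalues are.

Any analytic $d\times d$ matrix function $T$ on $\Sigma$ will be called a \emph{cocycle}, with $T_k$ defined by \eqref{cocycle}. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $T(0)$ in order of decreasing modulus. We call $T$ \emph{tame} if
\[
\limsup_{k\to\infty}\|\ext jT_k(z)\|^{1/k}\le|\mu_1\cdots\mu_j|\qquad(z\in\Sigma,\ 1\le j\le d).
\]
By Hartogs' lemma on sequences of subharmonic functions, the same bound then holds with $\sup_{\Sigma_r}\|\ext jT_k\|$ in place of $\|\ext jT_k(z)\|$. The same remark applies to (L). Our task is to improve the error $e^{o(k)}$ implicit in tameness until it can absorb the small divisors.

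\subsection{Linear Algebra Results}

Let $X_0,X_1,\dots$ be matrices with $d$ columns, each of rank $d$. Put
\[
v[a,b]=\tfrac12\log\det\sum_{i=a}^bX_i^*X_i .
\]
For positive definite $P_0,P_1,P_2$ we have
\[
\det\bigl(I+P_2^{1/2}(P_0+P_1)^{-1}P_2^{1/2}\bigr)\le\det\bigl(I+P_2^{1/2}P_1^{-1}P_2^{1/2}\bigr).
\]
For $M\ge2$ this gives
\begin{equation}\label{submodular}
v[0,M-1]+v[1,M]-v[0,M]-v[1,M-1]\ge0 .
\end{equation}
We need a bound in the other direction. Let $M=d+1$. A \emph{type} is a sequence $\kappa=(\kappa_0,\dots,\kappa_{M-1})$ of nonnegative integers with sum $d$. Let $p_\kappa$ be the Euclidean norm of the list of all $d\times d$ minors which use $\kappa_i$ rows of $X_i$ for each $i$. Define $p'_\kappa$ in the same way with $X_{i+1}$ in place of $X_i$. These numbers are positive, since each $X_i$ has rank $d$.

\begin{lemma}\label{minors}
Suppose each $X_i$ has at most $\nu$ rows, and $|\log p_\kappa'-\log p_\kappa-c|\le\eta$ for some real $c$ and all types $\kappa$. Then the left side of \eqref{submodular}, with $M=d+1$, is at most $C_d(1+\eta+\log\nu)$.
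\end{lemma}

\begin{proof}
Let $q_\kappa,q'_\kappa$ be the logarithms of the largest moduli in the two lists. Then $|q'_\kappa-q_\kappa-c|\le\eta_1:=\eta+d\log\nu$. Put $h=2\eta_1+\log(2d)$, and call $w(\kappa)=\sum i\kappa_i$ the weight of $\kappa$. Implied constants below depend only on $d$.

The convex function $\theta\mapsto\max_\kappa(q_\kappa+\theta w(\kappa))$ has at most $d^2$ corners. It is therefore affine on some interval $[\theta-h,\theta+h]$ with $\theta=O(h)$. Replace each $X_i$ by $e^{i\theta}X_i$, where $i$ is the block index and the factor is real. This changes each term of \eqref{submodular} by $O(h)$, and it preserves the hypothesis with a new $c$. Now a type $\kappa$ maximizing $q_\kappa$ satisfies
\begin{equation}\label{margin}
q_{\tilde\kappa}\le q_\kappa-h,\qquad q'_{\tilde\kappa}\le q'_\kappa-\log(2d)\qquad\text{whenever }w(\tilde\kappa)\ne w(\kappa).
\end{equation}
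Let $Z,Z'$ be square matrices realizing $q_\kappa,q'_\kappa$. By Cauchy--Binet,
\begin{equation}\label{largest}
\log|\det Z\det Z'|\ge v[0,M-1]+v[1,M]-O(h).
\end{equation}

Since $M>d$, some $\kappa_j$ is $0$. Split $Z$ into the rows $Z_-$ from blocks $0,\dots,j-1$ and the rows $Z_+$ from blocks $j+1,\dots,M-1$. Split $Z'$ correspondingly into $Z'_-$, from blocks $1,\dots,j$, and $Z'_+$, from blocks $j+2,\dots,M$. Write
\[
Z'_-=B_1Z_-+B_2Z_+,\qquad Z_+=B_3Z'_-+B_4Z'_+ .
\]
By Cramer's rule, an entry of $B_2$ is obtained by replacing a row of $Z_+$ in $Z$ by a row of $Z'_-$ and dividing the resulting determinant by $\det Z$. The replacement changes the weight, so by \eqref{margin} the entry has modulus at most $1/(2d)$. The same argument in $Z'$ applies to $B_3$. Hence $|\det(I-B_2B_3)|\ge(3/4)^d$. From
\[
(I-B_2B_3)Z'_-=B_1Z_-+B_2B_4Z'_+,\qquad \det\begin{bmatrix}Z'_-\\Z_+\end{bmatrix}=\det B_1\det Z
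\]
we obtain
\[
\det(I-B_2B_3)\det Z\det Z'=\det\begin{bmatrix}Z'_-\\Z_+\end{bmatrix}\det\begin{bmatrix}Z_-\\Z'_+\end{bmatrix}.
\]
(This is trivial if $Z_-$ or $Z_+$ is empty.) The first matrix on the right uses only blocks $1,\dots,M-1$. So the right side has modulus at most $\exp(v[1,M-1]+v[0,M])$, and \eqref{largest} finishes the proof.
\end{proof}

\subsection{Growth of Tame Cocycles}

In this subsection $p\ge1$ and $A$ is Diophantine. Let $\mathcal G$ be the closure of the powers of $V$. It is a closed subgroup of the torus $\mathbb T^p$, with normalized Haar measure $dg$.

\begin{lemma}\label{equi}
There are $\sigma>0$ and $0<\gamma<1$ with the following properties.
\begin{enumerate}
\item For $t\ge1$, every $g\in\mathcal G$ is within $Ct^{-\sigma}$ of some $V^i$ with $0\le i\le t$.
\item Let $r<R<1$ and $h\ge1$. Suppose $u$ is plurisubharmonic, $u(0)\ge0$, and on $\Sigma_R$ we have $u\le h$ and $|u\circ V-u|\le C_0$. Then $\av{|u\circ g-u|}r\le Ch^\gamma$ for all $g\in\mathcal G$, where $C$ depends only on $V,r,R,C_0$.
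\end{enumerate}
\end{lemma}

\begin{proof}
Expand a smooth function $\psi$ on $\mathbb T^p$ in a Fourier series and use the Diophantine condition with $w=1$. For a fixed integer $b$ and all positive integers $t$, this gives
\[
\Bigl|\frac1t\sum_{i=0}^{t-1}\psi(V^i)-\int_{\mathcal G}\psi\,dg\Bigr|\le\frac Ct\|\psi\|_{C^b}.
\]
A bump function of radius $\delta$ about $g$ has integral at least $c\delta^p$ and $C^b$ norm $O(\delta^{-b})$. Thus (1) holds with $\sigma=1/(b+p)$.

In (2), Lemma \ref{psh} gives $\av{|\nabla u|}r\le Ch$. Choose $V^i$ as in (1). Integrating along a path from $V^i$ to $g$ in $\mathbb T^p$, we get $\av{|u\circ g-u\circ V^i|}r\le Cht^{-\sigma}$. Also $|u\circ V^i-u|\le C_0t$. Take $\gamma=1/(1+\sigma)$ and $t=h^\gamma$.
\end{proof}

\begin{proposition}\label{growth}
Let $T$ be a tame cocycle which is invertible at every point, and put
\[
u_{j,k}=\log\|\ext jT_k\|-k\log|\mu_1\cdots\mu_j| .
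\]
For every $\epsilon>0$ and $r<1$ we have $|u_{j,k}|\le Ck^\epsilon$ on $\Sigma_r$.
\end{proposition}

\begin{proof}
For $0<a\le1$, let $H(a)$ be the statement that $u_{j,k}\le Ck^a$ on $\Sigma_r$ for all $j$ and $r$. Clearly $H(1)$ holds. Steps 1--3 show that $H(a)$ implies $H(\gamma a)$, which proves the upper bound.

Assume $H(a)$, and fix $j$ and $r<R<1$. Multiplying $T$ by a constant and making a unitary change of basis, we may assume that $|\mu_j|=1$ and that $T(0)$ is upper triangular with diagonal $\mu_1,\dots,\mu_d$. We shall use the identity
\begin{equation}\label{shift}
T_k(Vz)=T(V^kz)T_k(z)T(z)^{-1}.
\end{equation}

\emph{Step 1: minors.} Let $k_1\ge\dots\ge k_d\ge k_{d+1}=0$, and let $\Theta(z)$ be a determinant whose $i$th row is a row of $T_{k_i}(z)$. Form the exterior product of the rows one at a time, applying $\ext iT_{k_i-k_{i+1}}(V^{k_{i+1}}z)$ at the $i$th stage. This gives, on $\Sigma_R$,
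\begin{equation}\label{mixed}
\log|\Theta|\le\sum_{i=1}^dk_i\log|\mu_i|+\sum_{i=1}^d\sup_{\Sigma_R}u_{i,k_i-k_{i+1}} .
\end{equation}
If we take the $i$th row of $T_{k_i}$ for each $i$, then $\log|\Theta(0)|$ equals the first sum.

Given $m\ge1$, form $X_i(z)$ by stacking the matrices $T_k(z)$ with $im\le k<(i+1)m$. By the preceding paragraph and $H(a)$, the plurisubharmonic function $u=\log p_\kappa-\log p_\kappa(0)$ is at most $Cm^a$ on $\Sigma_R$. By \eqref{shift}, $X_i(Vz)=B_iX_i(z)T(z)^{-1}$, where $B_i$ is block diagonal and $\|B_i^{\pm1}\|\le C$. The list of minors of type $\kappa$ is thereby multiplied by $(\det T(z))^{-1}\bigotimes_i\ext{\kappa_i}B_i$. So $|u\circ V-u|\le C$, and Lemma \ref{equi} gives
\begin{equation}\label{fluct}
\av{|\log p_\kappa\circ V^m-\log p_\kappa|}r\le Cm^{\gamma a}.
\end{equation}

\emph{Step 2: means.} Let $y_m$ be the mean over $\Sigma_r$ of $\frac12\log\det\sum_{k=0}^{m-1}T_k^*T_k$. Since $X_{i+1}(z)=X_i(V^mz)T_m(z)$, the mean of the left side of \eqref{submodular} is
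\[
2y_{Mm}-y_{(M+1)m}-y_{(M-1)m}.
\]
Taking $m=1$ shows that $\delta_k=2y_k-y_{k+1}-y_{k-1}\ge0$ for $k\ge2$. Now take $M=d+1$. We have $p'_\kappa(z)=p_\kappa(V^mz)|\det T_m(z)|$. Apply Lemma \ref{minors} at each point, with $\eta=\sum_\kappa|\log p_\kappa\circ V^m-\log p_\kappa|$, and take means using \eqref{fluct}. The result is
\[
\sum_{|i|<m}(m-|i|)\delta_{Mm+i}=2y_{Mm}-y_{(M+1)m}-y_{(M-1)m}\le Cm^{\gamma a}.
\]
For large $k$, the interval $[k,2k]$ is covered by a bounded number of intervals $[Mm-\frac m2,Mm+\frac m2]$ with $m$ comparable to $k$. Summing over dyadic ranges gives $\sum_{i>k}\delta_i\le Ck^{\gamma a-1}$. The left side equals $y_{k+1}-y_k-b$, where $b=\lim y_k/k$. Hence $y_k\le bk+Ck^{\gamma a}$.

Tameness, \eqref{mixed} and Cauchy--Binet give $b\le\sum\log^+|\mu_i|=\log|\mu_1\cdots\mu_j|$. Since $\|\ext jT_k\|^2\le\det(I+T_k^*T_k)$, we conclude that
\begin{equation}\label{mean}
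\av{u_{j,k}}r\le y_{k+1}-k\log|\mu_1\cdots\mu_j|\le Ck^{\gamma a}.
\end{equation}

\emph{Step 3: from means to suprema.} Put $\bar u_k(z)=\int_{\mathcal G}u_{j,k}(gz)\,dg$. Then $\bar u_{2k}\le2\bar u_k$, so $2^{-i}\bar u_{2^ik}$ decreases to a plurisubharmonic function as $i\to\infty$. The limit is nonpositive by tameness and vanishes at $0$. By the maximum principle it vanishes identically. Thus
\begin{equation}\label{positive}
\bar u_k\ge0\qquad\text{on }\Sigma .
\end{equation}
By \eqref{shift}, $|u_{j,k}\circ V-u_{j,k}|\le C$ on $\Sigma_R$. Also $u_{j,k}(0)\ge0$, so Lemma \ref{equi} gives $\av{|u_{j,k}-\bar u_k|}r\le Ck^{\gamma a}$. With \eqref{mean} and \eqref{positive} this yields $\av{|u_{j,k}|}r\le Ck^{\gamma a}$. As $j$ and $r$ were arbitrary, Lemma \ref{psh}(2) proves $H(\gamma a)$.

\emph{Step 4: the lower bound.} Let $W=\ext jT_k/|\mu_1\cdots\mu_j|^k$. By $H(\epsilon)$ on $\Sigma_R$, a Taylor polynomial $P$ of degree $l=O(k^\epsilon)$ satisfies $\|W-P\|\le1/8$ on $\Sigma_r$. Fix $z\in\Sigma_r$. By \eqref{positive}, $\max_{g\in\mathcal G}\|P(gz)\|\ge7/8$. Bernstein's inequality, applied along one-parameter subgroups of $\mathcal G$, shows that $\|P(gz)\|$ is at least half its maximum for $g\in\mathcal G$ within $c/l$ of a maximum point. By Lemma \ref{equi}(1), $\|W(V^iz)\|\ge1/4$ for some $0\le i\le Cl^{1/\sigma}$. Hence $u_{j,k}(z)\ge-\log4-Ci\ge-Ck^{\epsilon/\sigma}$. Since $\epsilon$ is arbitrary, the proof is complete.
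\end{proof}

\begin{lemma}\label{bundle}
Let $T$ be a tame cocycle such that $T(0)$ has an eigenvalue of modulus one. Let $e$ be the number of nonzero eigenvalues of $T(0)$, and suppose $\rank T_d(z)\le e$ on $\Sigma$. Then there is an analytic subbundle $E$ of $\Sigma\times\mathbb C^d$, with $T(z)E(z)=E(Vz)$, such that:
\begin{enumerate}
\item $E(0)$ is the sum of the generalized eigenspaces of $T(0)$ with $0<|\mu|\le1$;
\item $\|T_k(z)|_{E(z)}\|\le\exp(Ck^\epsilon)$ on $\Sigma_r$, for all $\epsilon>0$ and $r<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to invertible $T$. The matrix $\ext eT_d$ has rank at most one, so it is the product $xy$ of an analytic column and an analytic row. (For $x$, divide a nonzero column by the greatest common divisor of its entries.) Put $c(z)=y(V^dz)x(z)$. Then $c(0)=(\mu_1\cdots\mu_e)^d$ and
\[
\ext eT_{kd}(z)=x(V^{(k-1)d}z)\,y(z)\prod_{i=0}^{k-2}c(V^{id}z).
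\]
Take means of logarithms of norms, divide by $k$, and use tameness. We find $\av{\log|c|}r\le\log|c(0)|$ for every $r$. So $\log|c|$ is harmonic and $c$ has no zeros. It follows that $T_k$ has constant rank $e$ for all $k\ge d$. The spaces $\ran T_d(U^dz)$ therefore form an analytic subbundle, and $T(z)$ maps the fiber at $z$ isomorphically onto the fiber at $Vz$. In a global frame, the restriction is an invertible tame cocycle. Thus we may assume that $T$ is invertible.

Let $j$ be the number of $\mu_i$ with $|\mu_i|>1$. By Proposition \ref{growth}, the singular values of $T_k$ on $\Sigma_r$ are $s_i=|\mu_i|^k\exp O(k^\epsilon)$. If $j=0$ we are done. Otherwise $s_{j+1}/s_j$ tends to zero exponentially, uniformly on $\Sigma_r$. Bochi and Gourmelon \cite{BoGo} prove that, for a continuous invertible cocycle over a homeomorphism of a compact space, such a gap is equivalent to a dominated splitting. Applied to the underlying real cocycle, their theorem gives a continuous invariant splitting $E^+\oplus E$ over $\Sigma_r$. Here $\|T_k|_E\|$ is comparable to $s_{j+1}$, and the least expansion on $E^+$ is comparable to $s_j$.

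Consequently $E(z)$ consists of the vectors whose images under $T_k(z)$ grow subexponentially. It is a complex subspace independent of $r$, and (1) and (2) hold. To see that it is analytic near $z_0$, let $k\to\infty$ with $V^k\to I$. For $z$ near $z_0$, the fixed space $E(z_0)$ is uniformly transverse to $E^+(V^kz)$. By domination, the analytic families $T_k(z)^{-1}E(z_0)$ converge to $E(z)$ uniformly near $z_0$.
\end{proof}

\subsection{Main Result of Section \ref{lyap}}

We return to the cocycle $T$ of Section \ref{notation}, with $d=\dim\cP$.

\begin{lemma}\label{tame}
If \textup{(L)} holds, then $T$ is tame.
\end{lemma}

\begin{proof}
The cocycle $T$ is block triangular with respect to degree, and its diagonal part satisfies $T^0_k(z)P=S^{-k}P\circ\phi_k'(V^kz)$. Let $s_1\ge\dots\ge s_n$ be the singular values of $\phi_k'(V^kz)$ and $t_i$ those of $S^{-k}$. The singular values of $T_k^0(z)$ are the numbers $t_is^\alpha$ with $1\le|\alpha|\le K$. The largest product of $j$ of them has the form $t_{i_1}\cdots t_{i_j}s^\beta$. By permuting coordinates in the multi-indices, we may take $\beta_1\ge\dots\ge\beta_n\ge\beta_{n+1}=0$. Then
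\[
s^\beta=\prod_{l=1}^n\|\ext l\phi_k'(V^kz)\|^{\beta_l-\beta_{l+1}} .
\]
The numbers $t_i^{1/k}$ tend to the moduli of the eigenvalues of $S^{-1}$. So (L) bounds the growth rate of $\|\ext jT_k^0\|$ on $\Sigma_r$ by the largest modulus of a product of $j$ eigenvalues of $\Lambda$. This is $|\mu_1\cdots\mu_j|$.

Finally, $\ext jT-\ext jT^0$ raises total degree. Expanding the product, $\ext jT_k$ is a sum of polynomially many terms, each containing a bounded number of such factors separated by products of $\ext jT^0$. It therefore obeys the same bound on its growth rate.
\end{proof}

\begin{theorem}[Main Theorem Revisited]\label{revisited}
Let $\phi$ be an analytic self-map of $\Bn$ with $\phi(0)=0$ and $\phi'(0)$ Diophantine. A full rank solution exists if and only if a formal full rank solution exists and \textup{(L)} and \textup{(R)} hold. These conditions are necessary without the Diophantine hypothesis.
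\end{theorem}

\begin{proof}
If $F$ is a solution, then on $\Sigma$
\[
\det F'(U^kz)\,\phi_k'(z)=\adj F'(U^kz)\,A^kF'(z).
\]
Taking exterior powers and using Lemma \ref{psh}(3), we get $\|\ext j\phi_k'\|\le C\|\ext jA^k\|$ on $\Sigma_r$. This gives (L), and Lemma \ref{nilpotent} gives (R).

Conversely, a formal solution gives a formal $J$ satisfying \eqref{conj} and a formal admissible section $\hat f=J\pi_s$. By Proposition \ref{reduction}, it suffices to find an analytic section with $\cL f=f$ and $f(0)=\hat f(0)$. This is trivial unless $p,d\ge1$.

\emph{Step 1: restriction to $E$.} By \eqref{conj}, all minors of $T_d$ of size greater than $\rank\Lambda^d$ vanish identically. Also $T(0)$ and $\Lambda$ have the same eigenvalues, and $1$ is among them. So Lemmas \ref{tame} and \ref{bundle} provide a bundle $E$. The quotient cocycle has no eigenvalue of modulus one at $0$. Looking at terms of lowest order, we see that it has no nonzero formal invariant section. Hence $\hat f$ is a formal section of $E$. From now on we work with sections of $E$, in a global frame. They satisfy
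\begin{equation}\label{powers}
\sup_{\Sigma_r}|\cL^kf|\le\exp(Ck^\epsilon)\sup_{\Sigma_r}|f| .
\end{equation}

Let $\cL_l$ be the map induced by $\cL$ on formal sections modulo terms of degree greater than $l$ in $z$. Its eigenvalues have the form $\omega^\alpha\mu_i$ with $|\alpha|\le l$. Its Jordan blocks have size at most $d$, since on $\cP$-valued series $J$ conjugates $\cL$ to $g\mapsto\Lambda g\circ U$. The spectral projections of the $\cL_l$ for a given eigenvalue $\mu$ are compatible, and they define a projection $\Pi_\mu$ on formal sections.

\emph{Step 2: if $\mu$ is a unimodular eigenvalue of $T(0)$, then $\Pi_\mu$ preserves analytic sections.} Let $\nu_1,\dots,\nu_q$ be the distinct eigenvalues of $\cL_l/\mu$ other than $1$. For $l\ge1$ we have $q\le d(l+1)^p$ and $|\nu_i-1|\ge\delta:=cl^{-\tau}$. Put $m=\lceil(q/\delta)^2\rceil$ and
\[
P_0(t)=\Bigl(\frac{1+t}2\Bigr)^m\prod_{i=1}^q\frac{t-\nu_i}{1-\nu_i},\qquad P=1-(1-P_0^d)^d .
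\]
For $|t|=1$ and $x=|t-1|$,
\[
|P_0(t)|\le\exp(-mx^2/8+qx/\delta)\le e^2 .
\]
So the coefficients of $P$ are bounded independently of $l$, and $\deg P\le Cl^b$ for a fixed $b$. Moreover $P-1$ vanishes to order at least $d$ at $1$, and $P$ does so at each $\nu_i$. Thus $P(\cL/\mu)f$ and $\Pi_\mu f$ agree through degree $l$. Take $\epsilon<1/b$ in \eqref{powers}. Cauchy's estimate then bounds the homogeneous part of $\Pi_\mu f$ of degree $l$ by $e^{o(l)}$ on $\Sigma_r$. As $r$ is arbitrary, $\Pi_\mu f$ converges on $\Sigma$.

\emph{Step 3: resonant terms.} Let $e_i$ be a basis of generalized eigenvectors of $T(0)|_{E(0)}$, regarded as constant sections, and let $\chi_i$ be their eigenvalues. Put
\[
f_i=\Pi_{\chi_i}e_i,\qquad g_i=\chi_i^{-1}\cL f_i-f_i .
\]
Both lie in the range of $\Pi_{\chi_i}$, and both are analytic when $|\chi_i|=1$. For a scalar series $a$, let $a^{(i)}$ be the sum of its terms $a_\alpha z^\alpha$ with $\omega^\alpha\chi_i=1$. Since $\cL(ag)=(a\circ U)\cL g$, we have
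\begin{equation}\label{resonant}
\Pi_1(af_i)=a^{(i)}f_i,\qquad\Pi_1(ag_i)=a^{(i)}g_i,\qquad(\cL-I)(a^{(i)}f_i)=a^{(i)}g_i .
\end{equation}
Because $f_i(0)=e_i$, we can write $\hat f=\sum\hat a_if_i$ uniquely. From $\Pi_1\hat f=\hat f$ we get $\hat a_i=\hat a_i^{(i)}$. In particular only indices with $|\chi_i|=1$ occur, and we discard the others. From $\cL\hat f=\hat f$ we get $\sum\hat a_ig_i=0$.

The sheaf of relations among the analytic sections $g_i$ is coherent. The formal power series ring is flat over the convergent one, so by Theorem A every formal relation is a formal combination of global relations. Keeping the constant terms of the coefficients, we obtain analytic $a_i$ on $\Sigma$ with $\sum a_ig_i=0$ and $a_i(0)=\hat a_i(0)$. Applying $\Pi_1$ gives $\sum a_i^{(i)}g_i=0$. The subseries $a_i^{(i)}$ converge on $\Sigma$, since Taylor series converge absolutely there. By \eqref{resonant}, $f=\sum a_i^{(i)}f_i$ satisfies $\cL f=f$ and $f(0)=\hat f(0)$.
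\end{proof}

\section{When Formal Solutions Suffice}\label{formal}

Under the hypotheses of \cite{Bri}, formal solvability implies solvability on the ball. The next theorem shows how far this remains true. Write $A'=S\oplus N$ for the restriction of $A$ to $E_u^\perp$.

\begin{theorem}\label{classification}
Let $\|A\|\le1$, and suppose that one of the following holds.
\begin{enumerate}
\item $A$ is invertible, and its unimodular eigenvalues, if any, are roots of unity.
\item $A'$ is nilpotent, and its Jordan blocks, if any, all have the same size.
\end{enumerate}
Then every self-map $\phi$ with $\phi(0)=0$ and $\phi'(0)=A$ which has a formal full rank solution has a full rank solution. If $\|A'\|<1$ and neither condition holds, this conclusion is false.
\end{theorem}

\begin{proof}
Let $\hat F$ be a formal full rank solution. In case (1), choose $q$ with $U^q=I$. Then $\hat F'(z)\phi_q'(z)=A^q\hat F'(z)$ formally on $E_u$, so $\phi_q'(z)$ has the characteristic polynomial of $A^q$ for all $z\in\Sigma$. Since $\phi_{kq}'(z)=\phi_q'(z)^k$, condition (L) holds, and Theorem \ref{revisited} applies.

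In case (2) we may assume $E_0\ne0$, since otherwise $\phi=U$. Let $\nu$ be the size of the blocks. Then $\pi_0\hat F\circ\phi_\nu=0$, so $\pi_0\hat F$ vanishes on $E_u$. Hence $\pi_0\hat F(z)=\hat B(z)\pi_0z$ for a formal matrix with $\hat B(0)=I$, and it follows that $\pi_0\phi_\nu=0$. This gives (R) for $k\ge\nu$. For $k<\nu$, the components of $\pi_0\phi_{\nu-k}$ vanish on $\phi_k(\Bn)$. Among them are $\rank N^{\nu-k}=n-\rank A^k$ functions with independent differentials at $0$, so (R) holds for these $k$ too. As $E_s=0$, Theorem \ref{main} applies.

Now suppose $\|A'\|<b<1$ and both conditions fail. Write points as $(z,w)\in E_u\oplus E_u^\perp$, and put
\[
m(t)=\frac1b\cdot\frac{b-t^{K+1}}{1-bt^{K+1}} .
\]
Then $|m|\le1/b$ on the disk, $m(t)=1+O(t^{K+1})$, and $m$ has a simple zero at $t_0=b^{1/(K+1)}$.

If $A$ is invertible, then $p<n$, and we may assume that $\omega_1$ is not a root of unity. Let $\phi(z,w)=(Uz,m(z_1)A'w)$. Taking logarithms, we can solve $\hat g(\omega_1t)m(t)=\hat g(t)$ formally with $\hat g(0)=1$. Then $(z,\hat g(z_1)w)$ is a formal full rank solution. However,
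\[
\det\phi_k'(z,0)=(\det A)^k\prod_{i=0}^{k-1}m(\omega_1^iz_1)^{n-p},
\]
and by Jensen's formula $\log|m|$ has positive mean on $|t|=r$ when $t_0<r<1$. So (L) fails for $j=n$, and there is no full rank solution.

If $A$ is singular, we choose a linear form $\ell$ of norm one on $E_u^\perp$ and a unit vector $v\in E_u^\perp\setminus\ran A'$, as follows. If $E_s\ne0$, we require $\ell$ to vanish on $E_0$. If $E_s=0$, let $\nu$ be the largest block size; we require that $\ell$ vanish on $\ker N^{\nu-1}$ and that $v\in\ker N^{\nu-1}$. This is possible because some block is smaller. Put
\[
\psi(w)=m(\ell w)\bigl(A'w+(b-\|A'\|)(\ell w)^{K+1}v\bigr),\qquad\phi(z,w)=(Uz,\psi(w)).
\]
Then $|\psi(w)|\le|w|$ and $\psi(w)=A'w+O(|w|^{K+1})$.

If $w-\tilde w\in\ker(A')^k$, then $\psi(w)-\psi(\tilde w)\in\ker(A')^{k-1}$. This is clear when $\ell w=\ell\tilde w$. Otherwise $E_s=0$ and $k\ge\nu$, and $\psi$ takes all its values in $\ker N^{\nu-1}$. Hence $\psi_k$ is constant on cosets of $\ker(A')^k$, and so it has constant rank near $0$. By the rank theorem, $\psi(\delta w)/\delta$ satisfies (R) for small $\delta$. For this map $\pi_s$ itself is admissible. Proposition \ref{reduction} therefore gives a solution near $0$ for $\psi$, and hence a formal full rank solution for $\phi$.

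On the other hand, choose $w_0$ in the ball with $\ell w_0=t_0$. Then $\phi(0,w_0)=0$, and the range of $\psi'(w_0)$ contains $A'w_0+(b-\|A'\|)bv$, which is not in $\ran A'$. An analytic set as in (R) with $k=1$ would have tangent space $\ran A$ at $0$, so it cannot contain $\phi(\Bn)$. Thus (R) fails.
\end{proof}

Example \ref{jordan} and the two constructions just given (the first with $A$ Diophantine, the second with $p=0$) show that none of the three conditions in Theorem \ref{revisited} follows from the other two. Our last example shows that its arithmetic hypothesis cannot simply be dropped; compare \cite[Theorem 3.7]{ABCC}.

\begin{example}
Let $|\omega|=1$, with $\omega$ not a root of unity and $\liminf|\omega^k-1|^{1/k}<1$. On $\mathbb B^2$ put
\[
\phi(z,w)=\bigl(\omega z,\tfrac12e^{g(z)}w\bigr),\qquad g(z)=\sum_{k\ge1}\frac{z^k}{4k^2}.
\]
Condition (R) is automatic, and (L) holds by equidistribution of the powers of $\omega$. A formal full rank solution is $(z,e^{\hat h(z)}w)$, where
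\[
\hat h(z)=\sum_{k\ge1}\frac{z^k}{4k^2(1-\omega^k)} .
\]
Suppose $(F_1,F_2)$ were a full rank solution. Then $f(z)=\partial_wF_2(z,0)$ would satisfy $f(\omega z)e^{g(z)}=f(z)$ and $f(0)=1$. Its zero set would be invariant under an irrational rotation, and hence empty. So $\log f=\hat h$ would converge on the whole disk, which it does not. By Theorem \ref{main}, it is condition (G) that fails here.
\end{example}

\end{document}
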